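\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\title{Pseudoholomorphic $M$-curves with algebraically unrealizable complex schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Rokhlin's refined form, the first part of Hilbert's sixteenth problem asks for the complex schemes of the real plane $M$-curves of a given degree. The same question can be asked for real pseudoholomorphic curves. We prove that the two answers are different. In each degree $m \equiv 9 \pmod{12}$, $m \geq 21$, and in a set of odd degrees of density one, we construct a non-singular pseudoholomorphic $M$-curve in $\R P^2$ whose complex scheme is not realizable by an algebraic curve of degree $m$. The earlier examples of such schemes, due to S. Orevkov, are far from maximal. Our curves violate one of Orevkov's inequalities, by an amount that can be made arbitrarily large.
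\end{abstract}

\section{Introduction}

\subsection{Algebraic and pseudoholomorphic complex schemes}

Equip $\C P^2$ with the Fubini--Study form $\omega$ and the complex conjugation $conj$. By a {\em real pseudoholomorphic curve\/} we mean a smooth closed connected surface $A \subset \C P^2$ which is invariant under $conj$ and on which $\omega$ does not vanish. Such a surface is holomorphic for some $\omega$-tame almost complex structure that makes $conj$ antiholomorphic, see \cite[\S 1]{or3}. Its degree $m$ is its class in $H_2(\C P^2)=\Z$, and its genus is $g=(m-1)(m-2)/2$. Non-singular real algebraic curves are examples.

The real part $\R A = A \cap \R P^2$ consists of at most $g+1$ circles, and $A$ is an {\em $M$-curve\/} when this bound is reached. The curve is {\em dividing\/} if $\R A$ cuts it into two halves $A_+$ and $A_-$, as happens for every $M$-curve. The two halves induce opposite orientations on $\R A$, the {\em complex orientations\/}. Following Rokhlin \cite{ro}, the isotopy type of $\R A$ is called the {\em real scheme\/} of $A$, and the isotopy type of $\R A$ with this pair of orientations is called its {\em complex scheme\/}.

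Let $A$ be dividing, of odd degree $m=2k+1$. One component $\J$ of $\R A$, the {\em pseudo-line\/}, is one-sided. The others are {\em ovals\/}. An oval is {\em even\/} or {\em odd\/} according to the parity of the number of ovals that surround it. An oval $O$ is {\em positive\/} if $[O]=-2[\J]$ in the homology of the M\"obius band bounded by $O$, and {\em negative\/} otherwise. Let $\Lambda^p_+$ be the number of positive even ovals, let $\Lambda^n_-$ be the number of negative odd ovals, and put
\[
a(A) = 1+\Lambda^p_+ + \Lambda^n_- .
\]
This number depends only on the complex scheme.

\begin{description}
\item[Orevkov's inequality] \cite[Theorem 1.1]{or3}:
{\em If $A$ is a non-singular dividing real algebraic curve of degree $2k+1 \geq 3$ with $g-2s$ ovals, then $a(A) \geq k(k+1)/2-s$. In particular, an algebraic $M$-curve of odd degree $m \geq 3$ satisfies}
\begin{equation}\label{ineq}
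a(A) \geq \frac{m^2-1}{8}.
\end{equation}
\end{description}

Most known restrictions on real and complex schemes hold for pseudoholomorphic curves. This is true of the congruences, the Rokhlin--Mishachev formula, Fiedler's theorem and the classical consequences of B\'ezout's theorem. It is therefore a basic problem to decide whether the algebraic and the pseudoholomorphic classifications coincide. For $M$-curves of degree 8 this is the remaining difficulty: the six real schemes whose algebraic realizability is open are all pseudoholomorphically realizable \cite{or1}.

Differences between the two classes of $M$-curves are known when an auxiliary line is part of the data, for instance for affine sextics \cite{os}. For a non-singular projective curve alone, the first difference was found by Orevkov \cite{or3}. His inequality rests on Abel's theorem, which has no pseudoholomorphic counterpart, and he constructed dividing pseudoholomorphic curves of degree $12p-3$ that violate it. These curves have $40p^2-38p+10$ ovals: 12 out of a possible 28 in degree 9, and asymptotically $5/9$ of the maximal number. To our knowledge, the problem has remained open for the complex schemes of $M$-curves.

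\subsection{Results}

\begin{theorem}\label{main}
Let $m=n_1 n_2\cdots n_r$, where the positive integers $n_i$ are congruent to $3$ modulo $4$ and
\[
2n_{i+1} \geq (n_1\cdots n_i)^2+5 \qquad (1 \leq i<r).
\]
There exists a real pseudoholomorphic $M$-curve $A$ of degree $m$ such that
\[
a(A)=\frac{m^2-1}{8}-(r-1).
\]
If $r \geq 2$, no real algebraic curve of degree $m$ has the complex scheme of $A$.
\end{theorem}

\begin{corollary}\label{series}
The algebraic and the pseudoholomorphic classifications of the complex schemes of $M$-curves differ in every degree $m \equiv 9 \pmod{12}$ with $m \geq 21$.
\end{corollary}

\begin{corollary}\label{density}
Let $c$ be a positive integer. The degrees $m$ for which some real pseudoholomorphic $M$-curve satisfies $a(A) \leq (m^2-1)/8-c$ have density one among the odd numbers.
\end{corollary}

Thus no additive constant repairs (\ref{ineq}) for pseudoholomorphic $M$-curves. These results concern complex schemes. We do not know whether the underlying real schemes are algebraically realizable with other orientations.

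The proof replaces an $M$-curve $G$ by a curve that runs $n$ times along $G$, with all its branch points over one small disc. Constructions in a tubular neighbourhood go back to Wiman's doubling and were developed in \cite{or2}. The examples of \cite{or3} are obtained by tripling. Near the ovals of $G$ we permute the $n$ sheets. This is Orevkov's swapping of parallel ovals \cite[\S 6]{or3}, an equivariant form of the braiding of \cite{fs}, \cite{adk}.

The new ingredient is the algebraic curve inserted over the disc. It has to be maximal, and at the same time its contribution to $a(A)$, pseudo-line included, has to be small. We obtain it in Section 3 by Viro's patchworking, changing Harnack's signs along three thin triangles with a common vertex. Changes of signs along such segments come from Haas's description of maximal patchworks \cite{ha}.

\section{Preliminaries}

\subsection{Alternating orientations}

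Let $X \subset \R P^2$ be a disjoint union of a pseudo-line $\J$ and ovals. Every component of $\R P^2 \setminus X$ is orientable.

\begin{definition}
An orientation of $X$ is {\em alternating\/} if each component of $\R P^2 \setminus X$ has an orientation that induces the given one on its boundary.
\end{definition}

Equivalently, $X$ crosses any transverse arc in opposite directions at consecutive intersection points. In particular, if $X$ is given in some disc by a regular equation $f=0$, then the sign of $f$ on the left of $X$ is the same throughout this disc.

\begin{lemma}\label{alt}
Each orientation of $\J$ extends to exactly one alternating orientation of $X$. For this orientation, the even ovals are positive and the odd ovals are negative.
\end{lemma}

{\em Proof\/}
The component adjacent to $\J$ is a disc with holes, whose outer boundary runs twice along $\J$ in the same direction. Its orientation is determined by that of $\J$, and it makes the outermost ovals positive. Proceeding inwards, the ovals lying immediately inside an oval $O$ receive the sign opposite to that of $O$. $\Box$

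\begin{definition}
Let $A$ be a dividing curve of odd degree, with a complex orientation. Take the alternating orientation of $\R A$ that agrees with it on $\J$. A component of $\R A$ is {\em concordant\/} if the two orientations agree on it.
\end{definition}

By Lemma \ref{alt}, $a(A)$ is the number of concordant components, the pseudo-line being one of them.

\subsection{Patchworking and complex orientations}

Let $\Delta$ be a convex lattice polygon with a {\em primitive\/} triangulation, that is, one by lattice triangles of area $1/2$. Assume that the triangulation is {\em convex\/}: its triangles are the domains of linearity of a convex function $\psi$. Choose a sign $s(p)=\pm1$ for each lattice point $p=(p_1,p_2)$ of $\Delta$, and put
\[
f(x,y)=\sum_p s(p)\,t^{\psi(p)}x^{p_1}y^{p_2}.
\]
The moment map identifies each of the four closed quadrants of the real toric surface of $\Delta$ with $\Delta$. This identification preserves the orientation of the $(x,y)$-plane if $xy>0$, and reverses it if $xy<0$.

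\begin{description}
\item[Viro's theorem] \cite{vi}, \cite{iv}:
{\em For small $t>0$, the equation $f=0$ defines a connected non-singular curve $C$ in the toric surface of $\Delta$. Its genus is the number of interior lattice points of $\Delta$. It avoids the fixed points of the torus and meets the toric boundary transversally, in one real point for each boundary edge of the triangulation. In each quadrant, $\R C$ is isotopic to the union of those midlines of the triangles that separate vertices whose terms in $f$ have opposite signs in this quadrant. On either side of such a midline, $f$ has the sign of the corresponding terms.}
\end{description}

For each vertex $p$ of a triangle $T$, the midline that cuts off $p$ occurs in exactly one quadrant. We denote this arc of $\R C$ by $(T,p)$.

\begin{description}
\item[Orientation rule] \cite{ha}, see also \cite{bbr}:
{\em Choose a sign $\kappa(T)$ for each triangle. Orient the arc $(T,p)$ so that, in $\Delta$, the vertex $p$ lies on its left if $\kappa(T)=1$ and on its right if $\kappa(T)=-1$. If these orientations agree wherever two arcs meet on an interior edge, then $C$ is dividing and they form a complex orientation.}
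\end{description}

Let us recall the reason. The curve $C$ is glued from pairs of pants, one for each triangle, along circles invariant under conjugation. The three arcs of $T$ cut the corresponding pair of pants into two hexagons, and $\kappa(T)$ selects the boundary orientation of one of them. When the orientations agree, the selected hexagons fit together into a half of $C$.

\section{A maximal curve on a ruled surface}

Throughout this section, $N$ and $n$ are positive integers such that
\begin{equation}\label{cond}
N \equiv 1 \pmod 4, \qquad n \equiv 3 \pmod 4, \qquad 2n \geq N+5.
\end{equation}
Let $E_N$ be the total space of the line bundle $\mathcal{O}(N)$ over $\C P^1$, with the charts $(x,y)$ and $(1/x,\,y/x^N)$. Its real part is a M\"obius band. By the {\em degree\/} of an oriented circle in this band we mean the degree of its projection to $\R P^1$.

\begin{proposition}\label{model}
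There is a compact connected non-singular real algebraic $M$-curve $C \subset E_N$, of degree $n$ over $\C P^1$ and with affine equation $f(x,y)=0$, such that:
\begin{enumerate}
\item
$C$ meets the fibre $x=\infty$ in $n$ distinct real points.
\item
One component $\J_C$ of $\R C$ has degree $\pm1$, and all the others have degree $0$.
\item
For a complex orientation, the sign of $f$ on the left of $\R C \cap \R^2$ is constant on each component of $\R C$. Exactly $N(n^2-1)/8$ components, including $\J_C$, have the same sign as $\J_C$.
\end{enumerate}
\end{proposition}

\subsection{The triangulation and the signs}

Let $\Delta$ be the triangle with vertices $(0,0)$, $(nN,0)$, $(0,n)$. Its toric surface, with the fixed point of the vertex $(0,n)$ removed, is $E_N$. The vertical side corresponds to the fibre $x=0$, and the slanted side to the fibre $x=\infty$.

Call a lattice point {\em special\/} if both its coordinates are odd. No special point lies on the boundary of $\Delta$. For $j=1,3,\dots,n-2$, the row at height $j$ contains $N(n-j)/2$ special points. Thus $\Delta$ contains $N(n^2-1)/8$ special points. One of them is
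\[
v=(N,\,n-2).
\]
The affine involution $\iota(p_1,p_2)=(N(n-p_2)-p_1,\,p_2)$ of $\Z^2$ preserves $\Delta$ and exchanges its vertical and slanted sides. It fixes $v$, so it preserves the set of special points.

Put $b=n-2-(N+1)/2$. By (\ref{cond}) we have $b \geq 0$. The following six points lie on the boundary of $\Delta$ in counterclockwise order:
\[
\begin{array}{lll}
u_1=(0,\,b+1), & u_3=(N+\frac{n-3}{2},\,0), & u_5=\iota(u_2),\\[4pt]
u_2=(0,\,b), & u_4=(N+\frac{n-1}{2},\,0), & u_6=\iota(u_1).
\end{array}
\]
The vectors $u_i-v$ are primitive, because an odd number $d$ is coprime to $(d\pm1)/2$. The segments $[v,u_i]$ cut $\Delta$ into six closed sectors. We denote by $Z_i$ the sector between $[v,u_i]$ and $[v,u_{i+1}]$, with indices modulo 6. The sectors $Z_1,Z_3,Z_5$ are triangles, with bases of lattice length one on the three sides of $\Delta$.

\begin{lemma}\label{half}
In each of $Z_1,Z_3,Z_5$, exactly half of the interior lattice points are special.
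\end{lemma}

{\em Proof\/}
The triangle $Z_1$ has area $N/2$ and three lattice points on its boundary. By Pick's formula it has $(N-1)/2$ interior lattice points. They are therefore the points $v+j(-2,-1)$, $1 \leq j \leq (N-1)/2$, of its median. In the same way, the interior lattice points of $Z_3$ are $v+j(1,-2)$, $1 \leq j \leq (n-3)/2$. In both cases the number of points is even by (\ref{cond}), and a point is special if and only if $j$ is even. Finally, $Z_5=\iota(Z_1)$. $\Box$

\medskip
There is a convex primitive triangulation of $\Delta$ having the six segments $[v,u_i]$ as edges. Indeed, give each boundary lattice point $p$ the height $|p|^2$, and give $v$ a sufficiently negative height. The lower convex hull defines the triangulation that joins $v$ to all the boundary lattice points. Now insert the other lattice points one at a time, each slightly below the current hull. This refines the triangulation to a convex primitive one. The segments $[v,u_i]$ are primitive, so they are never subdivided.

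For a lattice point $p$, let $\bar p \in (\Z/2)^2$ be the class of $p-v$. Thus $p$ is special if and only if $\bar p=0$. For $c,c' \in (\Z/2)^2$, put $c \wedge c'=c_1c_2'+c_2c_1'$. Define
\[
h(0)=-1, \qquad h(c)=1 \ \mbox{ for } c \neq 0, \qquad \rho_i=\bar u_1+\dots+\bar u_i .
\]
The three sums $\bar u_1+\bar u_2$, $\bar u_3+\bar u_4$, $\bar u_5+\bar u_6$ are $(0,1)$, $(1,0)$, $(1,1)$. Hence $\rho_6=0$, and $\rho_i$ is defined for $i$ modulo 6. We choose the signs
\[
s(p)=h(\bar p)\,(-1)^{\rho_i \wedge \bar p} \qquad \mbox{for } p \in Z_i .
\]
The only lattice points lying in several sectors are $v$ and the $u_i$. The definition is consistent at these points, since $\bar v=0$ and $(\rho_i+\rho_{i-1})\wedge \bar u_i=\bar u_i \wedge \bar u_i=0$.

Let $C=\{f=0\}$ be the curve given by Viro's theorem. It satisfies part 1 of Proposition \ref{model}, because the slanted side has lattice length $n$.

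\subsection{The real components}

For $w \in (\Z/2)^2$, let $Q_w$ be the quadrant in which the monomial $x^{p_1}y^{p_2}$ has the sign $(-1)^{w \wedge p}$. As $v$ is special, the sign of $xy$ in $Q_w$ is $(-1)^{w \wedge v}$.

\begin{lemma}\label{arcs}
Let $T \subset Z_i$. The arc $(T,p)$ lies in the quadrant $Q_{\bar p+\rho_i}$. On the side of this arc that contains $p$, the sign of $f$ is $h(\bar p)\,{\rm sign}(xy)$.
\end{lemma}

{\em Proof\/}
Put $c=\bar p$ and $w=c+\rho_i$. In $Q_w$, the term of $f$ at a point $q \in Z_i$ has the sign
\[
s(q)(-1)^{w \wedge q}={\rm sign}(xy)\,h(\bar q)\,(-1)^{c \wedge \bar q}.
\]
Checking the cases $c=0$ and $c \neq 0$, one sees that $h(\bar q)(-1)^{c \wedge \bar q}$ equals $h(c)$ if $\bar q=c$, and $-h(c)$ otherwise. The three vertices of a primitive triangle are distinct modulo 2, and the lemma follows. $\Box$

\medskip
Lemma \ref{arcs} shows how the arcs are joined.
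\begin{enumerate}
\item[(a)]
If $T$ and $T'$ lie in the same sector and share an edge with endpoint $p$, then $(T,p)$ is joined to $(T',p)$.
\item[(b)]
If $T \subset Z_{i-1}$ and $T' \subset Z_i$ share the edge $[v,u_i]$, then $(T,v)$ is joined to $(T',u_i)$, and $(T,u_i)$ is joined to $(T',v)$. This is because $\rho_i=\rho_{i-1}+\bar u_i$.
\item[(c)]
If $T$ has a boundary edge $[p,q]$, then $(T,p)$ is joined to $(T,q)$ at the corresponding point of the toric boundary.
\end{enumerate}

By (a), the arcs around an interior lattice point $p \neq v$ form an oval $O_p$, contained in one quadrant. The arcs $(T,v)$ with $T \subset Z_i$ form a path $V_i$. By (a) and (c), the arcs $(T,p)$ with $T \subset Z_i$ and $p \in \partial\Delta$ form a path $B_i$. Both paths lead from the edge $[v,u_i]$ to the edge $[v,u_{i+1}]$. By (b), the twelve paths form two circles:
\[
\J_C=B_1V_2B_3V_4B_5V_6, \qquad K=V_1B_2V_3B_4V_5B_6 .
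\]
The number of components of $\R C$ thus exceeds the number of interior lattice points by one, and $C$ is an $M$-curve.

\subsection{The complex orientation}

Put $\kappa(T)=(-1)^i$ for $T \subset Z_i$, and orient the arcs as in the orientation rule. In the $(x,y)$-plane, the side of $(T,p)$ that contains $p$ is the left one if and only if $\kappa(T)\,{\rm sign}(xy)=1$. By Lemma \ref{arcs}, the sign of $f$ on the left of $(T,p)$ is therefore
\[
\tau(T,p)=(-1)^i\,h(\bar p).
\]
This sign is preserved at each of the junctions (a), (b), (c), because $v$ is special and no boundary point is. Two arcs that meet inside a quadrant, and have the same sign of $f$ on their left, are coherently oriented. So we have a complex orientation, and $\tau$ is constant on each component.

We have $\tau=-1$ on $\J_C$ and $\tau=1$ on $K$. We have $\tau=-1$ on $O_p$ in exactly two cases: $p$ is special and lies in $Z_2 \cup Z_4 \cup Z_6$, or $p$ is not special and lies in $Z_1 \cup Z_3 \cup Z_5$. By Lemma \ref{half}, these ovals are as many as the special points other than $v$. Together with $\J_C$, they make $N(n^2-1)/8$ components. This proves part 3 of Proposition \ref{model}.

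We compute the degrees on the fibre $x=0$. The ovals $O_p$ miss it. The component $\J_C$ crosses it once, at the point given by the base of $Z_1$, so $\J_C$ has degree $\pm1$. The other $n-1$ points of the fibre come from edges in $Z_6 \cup Z_2$ and belong to $K$. The sign of $y$ in $Q_w$ is $(-1)^{w_1}$. On the vertical side the first coordinate of $\bar p$ is 1, and the first coordinates of $\rho_6,\rho_1,\rho_2$ are $0,1,0$. By Lemma \ref{arcs}, the point of $\J_C$ has $y>0$ and the points of $K$ have $y<0$. Hence the points of $K$ are consecutive simple roots of $f(0,y)$. Since $\tau$ is constant on $K$, the directions in which $K$ crosses the fibre alternate. As $n-1$ is even, $K$ has degree 0. This proves part 2 and finishes the proof of Proposition \ref{model}. $\Box$

\section{$M$-curves near a multiple curve}

\begin{proposition}\label{cable}
Let $G$ be a real pseudoholomorphic $M$-curve of odd degree $e$. Let $n \equiv 3 \pmod 4$ and $2n \geq e^2+5$. There exists a real pseudoholomorphic $M$-curve $A$ of degree $ne$ such that
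\[
a(A)=a(G)-1+\frac{e^2(n^2-1)}{8}.
\]
\end{proposition}

The numbers $N=e^2$ and $n$ satisfy (\ref{cond}). Let $C$ be the curve of Proposition \ref{model}. We fix a half $G_+$ of $G$, and denote the pseudo-line of $G$ by $\J_G$.

\subsection{Construction of the curve}

Let $\nu$ be the $\omega$-orthogonal complement of $TG$ in $T\C P^2|_G$. An invariant metric and the orientation given by $\omega$ make $\nu$ a complex line bundle of degree $N$, on which $conj$ acts antilinearly. The exponential map of this metric identifies a neighbourhood of the zero section equivariantly with a neighbourhood of $G$. A section, a function or a trivialization will be called {\em real\/} if it commutes with the conjugations.

Choose an invariant disc $D \subset G$ centred on $\J_G$, with an orientation preserving real coordinate $x$, such that $D=\{|x| \leq 3\}$ and $G_+ \cap D=\{{\rm Im}\,x \geq 0\}$. Put $G^\circ=G \setminus \{|x|<1\}$.

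\begin{lemma}\label{section}
There exist a nowhere vanishing real section $\sigma$ of $\nu$ over $G^\circ$, and a real trivialization of $\nu$ over $D$, in which $\sigma=x^N$ for $1 \leq |x| \leq 3$.
\end{lemma}

{\em Proof\/}
Let $G'=G \setminus \{|x|<1/2\}$. Its real part consists of the ovals of $G$ and an arc of $\J_G$. The real part of $\nu$ is the normal bundle of $\R G$ in $\R P^2$, so it is trivial over $\R G'$. Hence there is a nowhere vanishing real section near $\R G'$. It extends without zeros over $G' \cap G_+$, since this surface is connected and the section is not prescribed on the whole of its boundary. Extend it to $G'$ by conjugation, and call it $\sigma$.

In any real trivialization over $D$, the section $\sigma$ is a real function on the annulus $1/2 \leq |x| \leq 3$. Its winding number is the degree $N$ of $\nu$. So $\sigma=\pm x^N\exp\lambda(x)$, with $\lambda(\bar x)=\overline{\lambda(x)}$. Cut off $\lambda$ radially inside $|x|<1$ to get a smooth real function on $D$, and multiply the trivializing section by $\pm\exp\lambda$. $\Box$

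\medskip
Let $c_1<\dots<c_n$ be the values of $y/x^N$ at the points of $C$ over $x=\infty$. We rescale $x$ by a positive constant and $y$ by its $N$-th power. We may then assume that over $|x| \geq 1$ the curve $C$ consists of $n$ discs
\[
y=\varphi_j(x)\,x^N, \qquad j=1,\dots,n,
\]
where the real holomorphic functions $\varphi_j$ take their values in pairwise disjoint round discs centred at the $c_j$.

For each oval $O$ of $G$, choose a collar $O \times [-1,1]$ in $G$ on which $conj$ acts by $(z,t) \mapsto (z,-t)$. We take the collars disjoint from one another and from $D$. Choose also a permutation $\pi_O$ of $\{1,\dots,n\}$, to be specified later. The space of ordered $n$-tuples of distinct points of $\C$ is connected. So there are smooth paths $\gamma_{O,j}:[-1,1] \to \C$, with pairwise distinct values for each $t$, such that
\[
\gamma_{O,j}(-t)=\overline{\gamma_{O,j}(t)}, \qquad
\gamma_{O,j}=c_j \mbox{ near } t=\pm1, \qquad
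\gamma_{O,j}=c_{\pi_O(j)} \mbox{ near } t=0 .
\]

Let $\chi$ be a smooth function of $|x|$ with values in $[0,1]$, equal to 0 near $|x|=1$ and to 1 for $|x| \geq 2$. Define smooth real functions $F_j:G^\circ \to \C$ by
\[
F_j=\left\{
\begin{array}{ll}
(1-\chi)\varphi_j+\chi c_j & \mbox{on } 1 \leq |x| \leq 3,\\
\gamma_{O,j}(t) & \mbox{on the collar of } O,\\
c_j & \mbox{elsewhere.}
\end{array}
\right.
\]
Their values are pairwise distinct at each point. Let $S \subset \nu$ be the surface which coincides with $C$ over $|x| \leq 1$, in the trivialization of Lemma \ref{section}, and with the $n$ {\em sheets\/} $F_j\sigma$ over $G^\circ$. It is smooth, embedded, closed and invariant. Multiply the fibres of $\nu$ by a small number $\epsilon>0$, and let $A \subset \C P^2$ be the image of $\epsilon S$ under the exponential map.

\begin{lemma}\label{max}
For small $\epsilon$, the surface $A$ is a real pseudoholomorphic $M$-curve of degree $ne$.
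\end{lemma}

{\em Proof\/}
Over $G^\circ$, the sheets converge to $G$ in the $C^1$-topology as $\epsilon \to 0$, so they are symplectic for small $\epsilon$. Over $|x| \leq 1$, the surface $\epsilon S$ is holomorphic for the product complex structure of $D \times \C$. Along the zero section, $\omega$ is the direct sum of two positive area forms, one on $TD$ and one on the fibre. So $\omega$ tames this complex structure along the zero section, and hence near it. Thus $A$ is symplectic. Its projection to $G$ has degree $n$, so $A$ has degree $ne$.

As a surface with an involution, $A$ is obtained from $C$ by replacing the $n$ discs over $|x| \geq 1$ with $n$ copies of $G^\circ$. Hence $A$ is connected, of genus $g(C)+n\,g(G)$. The real diameter of each disc is replaced with a copy of the arc $\J_G \cap G^\circ$, and each copy of $G^\circ$ brings $g(G)$ further real circles. So $\R A$ has $g(C)+1+n\,g(G)$ components. $\Box$

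\subsection{Counting the concordant components}

The components of $\R A$ that lie over $\J_G$ correspond to those of $\R C$. They have the same degrees over $\J_G$ as the latter have over $\R P^1$. In particular, the pseudo-line $\J_A$ comes from $\J_C$. Over each oval $O$ of $G$ lie $n$ parallel ovals $O^1,\dots,O^n$, given in this order by the sections $\epsilon c_1\sigma,\dots,\epsilon c_n\sigma$. The oval $O^{\pi_O(j)}$ belongs to the $j$-th sheet.

Orient $\R P^1$ as the boundary of the upper half-plane, and choose the half $C_+$ for which $\J_C$ has degree $+1$. Put $\eta_j=1$ if $C_+$ contains the part of the $j$-th disc lying over ${\rm Im}\,x>0$, and $\eta_j=-1$ otherwise. The sum of the $\eta_j$ is the total degree of $\R C$. By Proposition \ref{model}(2),
\begin{equation}\label{sum}
\eta_1+\dots+\eta_n=1 .
\end{equation}
In $C_+$, replace the half of the $j$-th disc with the part of the $j$-th sheet lying over $G_+$ if $\eta_j=1$, and over $G_-$ if $\eta_j=-1$. The result is a half $A_+$ of $A$. It induces the complex orientation of $C$ on the components over $\J_G$. On the real part of the $j$-th sheet, it induces $\eta_j$ times the complex orientation of $G$.

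Let $\alpha_A$ and $\alpha_G$ be the alternating orientations of $\R A$ and $\R G$ that agree with the complex ones on the pseudo-lines.

\begin{lemma}\label{nest}
On $O^i$, the orientation $\alpha_A$ projects to $(-1)^{i-1}\alpha_G$.
\end{lemma}

{\em Proof\/}
The real fibre of $\nu$ over a point of $\R G \setminus D$ meets $n$ strands of $\R A$, and their directions for $\alpha_A$ alternate. As $n$ is odd, the two extreme strands have the same direction. This direction defines an orientation $\beta$ of $\R G$, and we have to show that $\beta=\alpha_G$.

Remove the tubular neighbourhood of $\R G$ from a component of $\R P^2 \setminus \R G$. What remains lies in a single component of $\R P^2 \setminus \R A$, whose boundary contains all the extreme strands facing it. Since $\alpha_A$ is alternating, so is $\beta$. By Lemma \ref{alt}, $\beta=\pm\alpha_G$.

On a fibre over $\J_G \setminus D$, the sum of the $n$ directions is the direction of $\beta$. This sum is also the total degree of the components over $\J_G$, oriented by $\alpha_A$. The pseudo-line $\J_A$ contributes $+1$ and the other components contribute 0. So $\beta=\alpha_G$. $\Box$

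\medskip
{\em Proof of Proposition \ref{cable}\/}
Every component of $\R A$ over $\J_G$ meets the real strip over $-1 \leq x \leq 1$, in which $\R A$ has the equation $f(x,y/\epsilon)=0$. In this strip, the sign of $f$ on the left for $\alpha_A$ is constant. A component is therefore concordant if and only if, for the complex orientation, it has the same sign on its left as $\J_A$. By Proposition \ref{model}(3), there are $e^2(n^2-1)/8$ concordant components over $\J_G$.

Let $O$ be an oval of $G$. By (\ref{sum}), $(n+1)/2$ of the $\eta_j$ are equal to $1$ and $(n-1)/2$ are equal to $-1$. By choosing $\pi_O$, we can distribute these signs among $O^1,\dots,O^n$ in any order.
\begin{enumerate}
\item
If $O$ is not concordant, we give $O^i$ the sign $(-1)^{i-1}$ for all $i$. By Lemma \ref{nest}, none of the $O^i$ is concordant.
\item
If $O$ is concordant, we give $O^i$ the sign $(-1)^i$ for $i<n$, and we give $O^n$ the sign $1$. By Lemma \ref{nest}, only $O^n$ is concordant.
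\end{enumerate}
In both cases the sign $1$ is used $(n+1)/2$ times, as required. The curve $G$ has $a(G)-1$ concordant ovals. Hence $a(A)=e^2(n^2-1)/8+a(G)-1$. $\Box$

\section{Unrealizable complex schemes}

\subsection{Proof of Theorem \ref{main} and of the corollaries}

For an $M$-curve $A$ of odd degree $m$, put $\delta(A)=a(A)-(m^2-1)/8$. Since
\[
\frac{(ne)^2-1}{8}=\frac{e^2(n^2-1)}{8}+\frac{e^2-1}{8},
\]
the conclusion of Proposition \ref{cable} reads $\delta(A)=\delta(G)-1$.

\medskip
{\em Proof of Theorem \ref{main}\/}
A real line is an $M$-curve with $\delta=1$. Starting from it, apply Proposition \ref{cable} with $n=n_1,\dots,n_r$ in turn. The first step is allowed because $n_1 \geq 3$, and the others are allowed by hypothesis. We get a real pseudoholomorphic $M$-curve of degree $m$ with $\delta=1-r$. An algebraic curve of degree $m$ with the same complex scheme would be an $M$-curve with the same value of $\delta$. For $r \geq 2$ this contradicts (\ref{ineq}). $\Box$

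\medskip
{\em Proof of Corollary \ref{series}\/}
Take $n_1=3$ and $n_2=m/3$. Then $n_2 \equiv 3 \pmod 4$ and $2n_2 \geq 14=n_1^2+5$. $\Box$

\medskip
{\em Proof of Corollary \ref{density}\/}
Let $\theta>0$. The sum of the reciprocals of the primes congruent to 3 modulo 4 diverges. So we can choose successively finite sets $P_1,\dots,P_{c+1}$ of such primes, with
\[
\prod_{p \in P_i}\Bigl(1-\frac1p\Bigr)<\frac{\theta}{c+1}, \qquad
\min P_{i+1} \geq (\max P_1 \cdots \max P_i)^2+5 .
\]
The odd numbers $m$ that have a divisor $p_i$ in each $P_i$ have density greater than $1-\theta$ among the odd numbers. For such an $m$, one of the two quotients $m/(p_1\cdots p_j)$, $j=c,\,c+1$, is congruent to 3 modulo 4. For this value of $j$, take $n_i=p_i$ for $i \leq j$, and take the quotient as $n_{j+1}$. If $m$ is large enough, Theorem \ref{main} applies with $r=j+1$ and gives $\delta=-j \leq -c$. As $\theta$ is arbitrary, the corollary follows. $\Box$

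\subsection{The example of degree 21}

We describe the smallest example explicitly. The proofs above do not depend on this description.

Here $G$ is a cubic with one oval, $N=9$, $n=7$ and $v=(9,5)$. The bases of $Z_1$, $Z_3$, $Z_5$ are
\[
[(0,1),(0,0)], \qquad [(11,0),(12,0)], \qquad [(63,0),(54,1)].
\]
The curve $A$ has 191 real components: the pseudo-line, the oval $K$, the 182 empty ovals $O_p$, and seven nested ovals over the oval of $G$. Following $K$ through the quadrants by means of Lemma \ref{arcs}, one finds that it surrounds the two ovals of $Z_3$, and those ovals of $Z_2$, $Z_4$, $Z_6$ that lie in the quadrant $x>0$, $y<0$. There are respectively 5, 21 and 12 of the latter. In Viro's notation, where $1\langle X \rangle$ is an oval surrounding $X$ and the subscripts are the signs of the ovals, the complex scheme is
\[
\langle\, \J \amalg 52_+ \amalg 90_- \amalg 1_-\langle 39_+ \amalg 1_- \rangle \amalg
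1_-\langle 1_+\langle 1_-\langle 1_+\langle 1_-\langle 1_+\langle 1_-
\rangle\rangle\rangle\rangle\rangle\rangle \,\rangle .
\]
It satisfies the Rokhlin--Mishachev formula \cite{ro}, which reads here
\[
2(38+3)+(52-90-1+38-1)=190-10 \cdot 11 .
\]
It has $\Lambda^p_+=52$ and $\Lambda^n_-=1$. Thus $a(A)=54$, whereas every algebraic $M$-curve of degree 21 has $a \geq 55$.

\end{document}
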